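# Edge Contributions and the Least Kirchhoff Index of a Sparse Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how small the average effective resistance of a graph with $n$ vertices and a given average degree can be. For every integer average degree $k\ge4$ we show that the minimum tends to $2(k-1)/(k(k-2))$, and that the graphs approaching it look locally like the $k$-regular tree. We also find the minimum for infinitely many non-integer average degrees. For small average degree we prove that the minimum is a linear function, up to a threshold between $3.1$ and $3.4$ at which the optimal graphs lose their leaves.

The lower bounds come from a formula that splits the resistance-centrality of a vertex into contributions of single edges.

## 1 Introduction and Statement of Results

Let $r(v,w)$ be the *effective resistance* between two vertices of a connected graph $G$ whose edges are unit resistors. The *resistance-centrality* of a vertex and the *Kirchhoff index* of $G$ are
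$$R(v):=\sum_{w\in V(G)}r(v,w),\qquad K(G):=\sum_{\{v,w\}\subseteq V(G)}r(v,w).$$
We ask how small $K(G)$ can be for given numbers of vertices and edges. In statistics this is the problem of finding A-optimal designs with blocks of size two [BC], and it is also a basic question of network design [GBS]. Our main result is the following lower bound, in which
$$h(\alpha):=\frac{\alpha-1}{\alpha(\alpha-2)}.$$

**Theorem 1.** *Let $\alpha\ge10/3$. Every connected graph $G$ of order $n$ and average degree at most $\alpha$ satisfies*
$$K(G)\ge h(\alpha)n^2-3n^{3/2}.$$

For $\alpha\ge2$, let $f(\alpha)$ be the limit as $n\to\infty$ of the least value of $K(G)/n^2$ among these graphs. The least average resistance then tends to $2f(\alpha)$. Regular graphs of large girth give a matching upper bound, so we obtain
$$\boxed{\,f(k)=\frac{k-1}{k(k-2)}\quad\text{for every integer }k\ge4.\,}\tag{1}$$
Random $k$-regular graphs attain this value, since their eigenvalue distribution converges to that of the $k$-regular tree [Mc] and their spectral gap stays positive [Fr].

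The problem of determining $f$ was posed by Johnson and Walters [JW]. They showed that it is asymptotically equivalent to minimising the centrality of a root vertex, and they obtained the bounds $f(\alpha)\ge1/(\alpha-1)$ and $f(k)\le h(k)$. They also found that cubic graphs are *not* optimal: it is better to combine a star with a graph whose degrees are 3 and 4. To our knowledge, $f(\alpha)$ was not known for any $\alpha>2$. In particular, it was open whether regular graphs are optimal for any degree, and whether the star-like structure ends at a threshold.

For regular graphs, a bound like Theorem 1 follows by comparison with the universal cover. The difficulty lies in allowing arbitrary degrees, as it does for the Moore bound [AHL]. The case of average degree 3 shows that irregularity can really help.

Call a sequence of connected graphs $G_n$ of order $n$ *optimal for $\alpha$* if the average degrees are at most $\alpha+o(1)$ and $K(G_n)/n^2\to f(\alpha)$. At integer degrees, such sequences have only one possible local structure.

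**Theorem 2.** *Let $(G_n)$ be optimal for an integer $k\ge4$, and fix $L$. Then all but $o(n)$ vertices of $G_n$ have degree $k$ and lie on no cycle of length at most $L$.*

One might hope to do better by redistributing conductance between the edges, as in [GBS]. From degree 5 onwards this gains nothing.

**Theorem 3.** *For $\alpha\ge5$, Theorem 1 remains true if the edges have arbitrary positive conductances with sum at most $\alpha n/2$.*

Between consecutive integers there is a further point where we can evaluate $f$. The value is attained using bipartite graphs with degrees $k$ and $k+1$.

**Theorem 4.** *For every integer $k\ge4$,*
$$f\left(\frac{2k(k+1)}{2k+1}\right)=\frac{2k+1}{k(k+1)}-\frac{2k^2-4k-3}{(2k+1)(k^2-k-1)}.$$

Our last result describes the star-like regime.

**Theorem 5.** *There are constants $0.3546<\sigma<0.36$ and $3.1\le\alpha_0<3.4$ with the following properties.*

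1. *We have $f(\alpha)=1-\sigma(\alpha-2)$ for $2\le\alpha\le\alpha_0$. In particular, $0.64<f(3)<0.6454$.*
2. *If $\alpha<\alpha_0$, then some optimal sequence has a positive proportion of leaves. If $\alpha\le3$, then every optimal sequence has at least $(1-0.91(\alpha-2)-o(1))n$ leaves.*
3. *If $\alpha\ge\alpha_0$, then every optimal sequence has $o(n)$ leaves.*

We do not determine $\sigma$ and $\alpha_0$ exactly, nor the remaining values of $f$.

Our method has a parallel in the work of Georgakopoulos and Wagner [GW] on the *cover cost* $CC(x)=\sum_yH_{xy}$, where $H_{xy}$ is the hitting time of simple random walk. They use Tetali's formula to turn sums of hitting times into centralities. On trees, they then evaluate centralities by counting what each edge contributes. We carry out a different edge count in an arbitrary graph (Lemma 3.1), where the contribution of an edge is built from the three-term expression in Tetali's formula. We then combine it with Foster's theorem, which Coppersmith, Feige and Shearer [CFS] used in a similar way to pass from local to global resistance bounds.

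The result also says something about random walks. If $G$ has average degree $\alpha$, then the mean of $CC(x)$ over all vertices is $\alpha K(G)$. For fixed $\alpha\ge10/3$, the mean cover cost is therefore at least $\left(\frac{\alpha-1}{\alpha-2}-o(1)\right)n^2$, and this is sharp at integers.

## 2 Preliminaries

Graphs are finite and have no loops. Parallel edges are allowed, which only strengthens the lower bounds. Conductances equal 1 unless stated otherwise. We use Thomson's principle, the star–mesh transformation and the fact that $r$ is a metric; see [LP].

Tetali's formula [Te] reads
$$H_{xy}=\frac12\sum_wd(w)\big(r(x,y)+r(w,y)-r(w,x)\big).$$
Its summands have a matrix interpretation. Let $L_o$ be the Laplacian with the row and column of a vertex $o$ removed, and let $\Gamma$ be $L_o^{-1}$ extended by zeros in that row and column. Then
$$\Gamma_{uv}=\tfrac12\big(r(u,o)+r(v,o)-r(u,v)\big).\tag{2}$$

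A *rooted graph* is a connected graph with a distinguished vertex $o$. For a rooted graph, $n\ge1$ always denotes the number of vertices other than $o$, and $m$ the number of edges. A *leaf* is a non-root vertex of degree 1.

The passage to rooted graphs is due to Johnson and Walters [JW]. We prove the version we need.

**Lemma 2.1.** *Let $G$ be a connected graph of order $n$ with arbitrary conductances, and let $s\ge1$ be an integer. One can join a new root $o$ to $G$ by $s$ unit edges so that*
$$R(o)\le\Big(1+\frac1s\Big)\frac{K(G)}n+\frac ns.$$

*Proof.* Let $L^+$ be the pseudoinverse of the Laplacian of $G$, so that $K(G)=n\operatorname{tr}L^+$. Join $o$ to $s$ independent uniform vertices, and let $\nu$ be their empirical distribution.

From a vertex $u$, send a unit electrical current through $G$ to the sink distribution $\nu$, and continue it to $o$ along the new edges. This flow has energy $(1_u-\nu)^TL^+(1_u-\nu)+1/s$. As $L^+$ annihilates constants, the expected energy is
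$$L^+_{uu}+\frac{\operatorname{tr}L^+}{ns}+\frac1s.$$
Apply Thomson's principle and sum over $u$. ∎

## 3 Results for all graphs

Let $e=uv$ be an edge of conductance $w$ in a rooted graph. Define
$$p=\tfrac w2\big(r(u,v)+r(u,o)-r(v,o)\big),\qquad q=\tfrac w2\big(r(u,v)+r(v,o)-r(u,o)\big),$$
$$g=w\Gamma_{uv},\qquad t=p+q,\qquad Q=p^2+q^2+tg.$$
We call $p$ the *current of $e$ at $u$*, and $q$ its current at $v$. By (2),
$$w\,r(u,o)=p+g,\qquad w\,r(v,o)=q+g.$$

**Lemma 3.1.** *In every rooted graph the following hold.*

1. *Each edge satisfies $p,q,g\ge0$, $\;t\le1$ and $g(1-t)\ge pq$.*
2. *The currents at each non-root vertex sum to 1, and all currents at $o$ vanish. Hence $\sum_et_e=n$.*
3. $R(o)=\sum_eQ_e/w_e$.

*Proof.* By (2) we have $p=w(\Gamma_{uu}-\Gamma_{uv})$. Thus statement 2 is the equation $(L_o\Gamma)_{uu}=1$, and its last assertion is Foster's theorem [Fo].

Multiply the equation at $u$ by $r(u,o)$ and sum over $u$. The edge $e$ contributes $\big(p(p+g)+q(q+g)\big)/w=Q/w$, which proves statement 3.

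It remains to prove statement 1. If $v=o$, then $q=g=0$ and $p=w\,r(u,o)\le1$. The case $u=o$ is symmetric. Otherwise, eliminate all vertices except $u,v,o$ by star–mesh transformations. This leaves conductances $a,b\ge0$ on $uo$ and $vo$, and a conductance $c\ge w$ on $uv$. With $\Delta=ab+ac+bc$ we have
$$p=\frac{wb}\Delta,\qquad q=\frac{wa}\Delta,\qquad g=\frac{wc}\Delta.$$
Hence $1-t\ge ab/\Delta\ge0$, and $g(1-t)\ge wc\,ab/\Delta^2\ge pq$. ∎

Call a triple $(p,q,g)$ *admissible* if it satisfies statement 1. Put $\delta=|p-q|$ and
$$\varphi(t)=\frac{t^2(2-t)}{4(1-t)}=\frac14\Big(t^2-t-1+\frac1{1-t}\Big),\qquad\gamma(t)=\frac{2-3t}{4(1-t)}.$$
For an admissible triple with $t<1$, substituting $g\ge pq/(1-t)$ gives
$$Q\ge\varphi(t)+\gamma(t)\delta^2.\tag{3}$$
In particular, $Q\ge\varphi(t)$ when $t\le2/3$.

For larger $t$, write $Q=t^2+tg-2pq$ and note that $\frac t{1-t}-2=\frac{3t-2}{1-t}$. This gives
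$$Q\ge t^2+9pq\big(t-\tfrac23\big)\qquad\text{for }\tfrac23\le t\le1.\tag{4}$$
At $t=1$ this holds because $pq=0$.

The function $\varphi$ is strictly convex on $[0,1)$. For $\alpha>2$, its tangent at $2/\alpha$ is $A_\alpha t-B_\alpha$, where
$$A_\alpha=\frac1\alpha+\frac{\alpha-1}{(\alpha-2)^2},\qquad B_\alpha=\frac1{\alpha^2}+\frac1{(\alpha-2)^2},\qquad A_\alpha-\frac\alpha2B_\alpha=h(\alpha).$$

**Lemma 3.2.** *Let $\alpha\ge10/3$. Every admissible triple satisfies $Q\ge A_\alpha t-B_\alpha$, with equality only if $p=q=1/\alpha$ and $g=1/(\alpha(\alpha-2))$. Consequently, every rooted graph with unit conductances satisfies*
$$R(o)\ge A_\alpha n-B_\alpha m.\tag{5}$$

*Proof.* For $t\le2/3$, the inequality follows from (3) and convexity. Equality forces $t=2/\alpha$. There $\gamma(t)>0$, so it also forces $\delta=0$ and $g=pq/(1-t)$.

Now let $t\ge2/3$. The value at $t$ of a tangent to $\varphi$ increases as the point of tangency moves up towards $t$. It therefore suffices to treat $\alpha=10/3$, where $A_\alpha=1.6125$ and $B_\alpha=0.6525$. Here $A_\alpha^2<4B_\alpha$, so (4) gives $Q\ge t^2>A_\alpha t-B_\alpha$.

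Summing over the edges and using Lemma 3.1 gives (5). ∎

*Proof of Theorem 1.* Apply Lemma 2.1 with $s=\lceil\sqrt n\rceil\le2\sqrt n$. The resulting rooted graph has at most $\alpha n/2+s$ edges, so (5) gives
$$R(o)\ge h(\alpha)n-B_\alpha s.\tag{6}$$
Comparing with the bound of Lemma 2.1, we get
$$\frac{K(G)}n\ge h(\alpha)n-B_\alpha s-\big(1+h(\alpha)\big)\frac ns\ge h(\alpha)n-3\sqrt n,$$
since $B_\alpha\le0.6525$ and $h(\alpha)\le0.525$. ∎

### 3.1 Unequal resistors

*Proof of Theorem 3.* It suffices to prove (6) again. After the root is added, both the number of edges and the total conductance are at most $M=\alpha n/2+s$. Put $t_0=n/M<2/5$.

We have $\sqrt{\varphi(t)}=t\psi(t)/2$, where $\psi(t)=\sqrt{(2-t)/(1-t)}$. The derivative of $\log\psi$ is positive and increasing. Hence $\psi$ is increasing and convex, and so $\sqrt\varphi$ is convex.

Let $at-b$ be the tangent to $\sqrt\varphi$ at $t_0$. Then $b\ge0$, because $\varphi(0)=0$. Also $a<1$, because $\varphi'(2/5)^2=(29/45)^2<32/75=4\varphi(2/5)$. By (3) and (4), every edge satisfies $\sqrt Q\ge at-b$. Thus
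$$\sum_e\sqrt{Q_e}\ge an-bM=M\sqrt{\varphi(t_0)}.$$
By Lemma 3.1 and the Cauchy–Schwarz inequality,
$$R(o)\ge\frac{\big(\sum_e\sqrt{Q_e}\big)^2}{\sum_ew_e}\ge M\varphi(t_0)\ge A_\alpha n-B_\alpha M,$$
which is (6). ∎

From now on all conductances equal 1.

## 4 Graphs of large girth

We now turn to upper bounds. The next two lemmas and the examples (7) and (8) follow the approach of [JW], and proofs are included for completeness.

**Lemma 4.1.** *The limit $f(\alpha)$ exists and equals the infimum of $R(o)/n$ over rooted graphs with $2m/n\le\alpha$. The function $f$ is non-increasing, convex and continuous on $[2,\infty)$, and $f(2)=1$.*

*Proof.* For the moment, let $f$ denote the infimum, which is clearly non-increasing. Identifying the roots of several rooted graphs adds their values of $n$, $m$ and $R(o)$. Hence $f$ is convex.

By (4), every edge has $Q\ge3t-2$; this is trivial when $t\le2/3$. So $f(\alpha)\ge3-\alpha$. A star gives $f(2)\le1$. Thus $f(2)=1$, and $f$ is continuous at 2 as well as on $(2,\infty)$.

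Given a rooted graph, glue copies of it at the root and add a bounded number of leaves to reach any large order. The triangle inequality gives $K\le nR(o)$ for the result. So the upper limit of the least value of $K(G)/n^2$ is at most $f(\alpha)$. Lemma 2.1 with $s=\lceil\sqrt n\rceil$, together with continuity, shows that the lower limit is at least $f(\alpha)$. ∎

The same choice of $s$ turns an optimal sequence for $\alpha$ into rooted graphs with $2m/n\le\alpha+o(1)$ and $R(o)/n\to f(\alpha)$. We call these the *associated* rooted graphs.

**Lemma 4.2.** *Suppose there are graphs of arbitrarily large girth, minimum degree at least 3 and average degree $\alpha$, whose oriented edges carry numbers $\rho_{uv}\in[1,2]$ with*
$$\rho_{uv}=1+\Big(\sum_{w\sim v,\ w\ne u}\rho_{vw}^{-1}\Big)^{-1}.$$
*If the numbers $y_u=\big(\sum_{v\sim u}\rho_{uv}^{-1}\big)^{-1}$ have mean $y$ in each of these graphs, then $f(\alpha)\le y$.*

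*Proof.* Fix a small $\eta>0$. Choose $J$ with $(J+1)(2/3)^J\le\eta^4$, and take one of the graphs with girth greater than $2J$.

From a vertex $u$, send a unit flow outwards for $J$ steps, splitting it at each vertex in proportion to the values $\rho^{-1}$. By induction on $J$, its energy is at most $y_u$. No branch receives more than $2/3$ of the incoming flow. So the amounts $\nu_w$ arriving at the vertices at distance $J$ satisfy $\sum\nu_w^2\le(2/3)^J$.

Mark each vertex independently with probability $\eta$. For each marked $w$ at distance $J$, send $\nu_w/\eta$ from $u$ to $w$ and on to a new root $o$. The strength $Z_u$ of this flow has mean 1 and variance at most $\eta^3$. Its expected energy is at most
$$y_u+(J+1)\sum_w\nu_w^2/\eta\le y_u+\eta^3.$$

Join $o$ to every marked vertex, and also to every $u$ with $Z_u<1-\eta$. By Chebyshev's inequality, the latter event has probability at most $\eta$, and when it occurs we have $r(u,o)\le1$. Hence
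$$\mathbb E\,\frac{2m}n\le\alpha+4\eta,\qquad\mathbb E\,\frac{R(o)}n\le\frac{y+\eta^3}{(1-\eta)^2}+\eta.$$
Every outcome satisfies $R(o)/n\ge f(2m/n)$. By Jensen's inequality, the second bound is therefore at least $f(\alpha+4\eta)$. Let $\eta\to0$. ∎

For all integers $a,b\ge3$ there are bipartite graphs of arbitrarily large girth with degree $a$ on one side and degree $b$ on the other [FLSUW]. On edges leaving a vertex of degree $a$, take $\rho=b(a-1)/(ab-a-b)$, and define $\rho$ symmetrically in the other direction.

With $p=1/a$, $q=1/b$ and $t=p+q$, a vertex of degree $a$ has $y_u=p(1-p)/(1-t)$. The average degree is $2/t$, and Lemma 4.2 yields
$$f(2/t)\le\frac1t\Big(p^2+q^2+\frac{tpq}{1-t}\Big)=\frac{\varphi(t)+\gamma(t)(p-q)^2}t.\tag{7}$$
For $a=b=k$ this says $f(k)\le h(k)$, which completes the proof of (1).

For a second example, take $a=b=4$ and split each vertex on one side into two adjacent vertices of degree 3. The average degree becomes $10/3$. The equations of Lemma 4.2 are solved by
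$$\rho=\tfrac12(\sqrt5+1),\qquad\rho=\tfrac32(\sqrt5-1),\qquad\rho=\tfrac14(5+\sqrt5)$$
on edges leading from degree 3 to 4, from 4 to 3, and from 3 to 3, respectively. Then $y_u=\sqrt5/4$ at degree 3 and $y_u=3(\sqrt5-1)/8$ at degree 4. Thus
$$f(10/3)\le\frac{7\sqrt5-3}{24}.\tag{8}$$

### 4.1 The extremal graphs

*Proof of Theorem 2.* Work in the associated rooted graphs. The non-negative slacks $Q-A_kt+B_k$ of the edges sum to $R(o)-A_kn+B_km=o(n)$.

The slack is a continuous function on the closed set of admissible triples, and it is at least $B_k$ when $g\ge A_k$. By Lemma 3.2, it is therefore bounded away from zero outside any neighbourhood of its unique zero. At that zero, $p+g=q+g=h(k)$.

Fix $0<\varepsilon<1/(k(k+1))$. Call an edge *good* if both its currents are within $\varepsilon$ of $1/k$ and both its ends have resistance less than $h(k)+\varepsilon$ to $o$. All but $o(n)$ edges are good, and no edge at $o$ is good. Let $W$ be the set of non-root ends of the other edges, so that $|W|=o(n)$.

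The currents at a non-root vertex sum to 1. Hence each vertex meets at most $k$ good edges, and each non-root vertex outside $W$ has degree exactly $k$. A shortest path to $W$ in $G_n$ uses only good edges. So for fixed $J$, only $o(n)$ vertices lie within distance $J$ of $W$ in $G_n$.

Let $u$ be any other vertex of $G_n$. The resistance $r(u,o)$ is $1/k$ times the expected number of visits to $u$ by a random walk started at $u$ and stopped at $o$. Let $c_j$ count the closed walks of length $j$ at a vertex of the $k$-regular tree, so that $\sum_jc_jk^{-j-1}=h(k)$.

For $j\le J$, these walks project to distinct closed walks at $u$. A cycle through $u$ of length at most $L\le J$ would give one more closed walk, and hence
$$r(u,o)\ge\sum_{j\le J}c_jk^{-j-1}+k^{-L-1}.$$
If $J$ is large and $\varepsilon$ is small in terms of $k$ and $L$, this contradicts $r(u,o)<h(k)+\varepsilon$. ∎

### 4.2 Two consecutive degrees

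To improve on Theorem 1 between the integers, we use the fact that degrees are whole numbers.

*Proof of Theorem 4.* Put $t_0=\frac1k+\frac1{k+1}$ and $\delta_0=\frac1k-\frac1{k+1}$. Then $t_0\le9/20$, $\delta_0\le1/20$ and $\delta_0\le t_0^2/4$.

Let $F(t,\delta)=\varphi(t)+\gamma(t)\delta^2$. Denote its value and its partial derivatives at $(t_0,\delta_0)$ by
$$F_0,\qquad\kappa=\varphi'(t_0)+\gamma'(t_0)\delta_0^2,\qquad\lambda=2\gamma(t_0)\delta_0\in[0,\delta_0].$$
The theorem asserts that $f(2/t_0)=F_0/t_0$, and (7) gives the upper bound. For the lower bound, put $\tau=t-t_0$. We claim that every admissible triple satisfies
$$Q\ge F_0+\kappa\tau+\lambda\big(\max\{|\tau|,\delta\}-\delta_0\big).\tag{9}$$

Suppose first that $t\ge3/5$. Then (3) and (4) give $Q\ge\frac78t^2$. As $\gamma'<0$, the right side of (9) is at most
$$\varphi(t_0)+\varphi'(t_0)\tau+\frac t{20}\le A_{40/9}\,t-B_{40/9}+\frac t{20}\le0.852\,t-0.217.$$
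The last expression is smaller than $\frac78t^2$ for all $t$.

Now suppose that $t\le3/5$, and write $z=1-t$, $z_0=1-t_0$ and $\xi=\delta-\delta_0$. Since $4F=t^2-t-1+3\delta^2+(1-\delta^2)/z$, we have
$$4(F-F_0-\kappa\tau-\lambda\xi)=\tau^2+3\xi^2+\frac{(\tau/z_0)^2-(\xi+\delta_0\tau/z_0)^2}z.$$
This is non-negative, because $z\ge2/5$ and
$$(\xi+\delta_0\tau/z_0)^2\le\tfrac65\xi^2+6\delta_0^2(\tau/z_0)^2.$$
By (3), this proves (9) when $\delta\ge|\tau|$.

When $\delta<|\tau|$, we use
$$Q\ge\varphi(t)\ge\varphi(t_0)+\varphi'(t_0)\tau+\tfrac14(1+z_0^{-2})\tau^2.$$
It then suffices to show that
$$\tfrac14(1+z_0^{-2})\tau^2+\gamma(t_0)\delta_0^2\ge\delta_0|\tau|\Big(2\gamma(t_0)+\frac{\delta_0}{4z_0^2}\Big).$$
Let $\theta=t_0/z_0<1$. The bracket on the right is at most $1-\theta/2+\theta^2/16\le1$. Also $\gamma(t_0)(1+z_0^{-2})=1+\theta/2-\theta^3/4\ge1$, so the left side is at least $\delta_0|\tau|$ by the AM–GM inequality. This proves (9).

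We now sum (9) over the edges of a rooted graph. Note that
$$\max\{|\tau|,\delta\}=|p-t_0/2|+|q-t_0/2|.$$
At a non-root vertex of degree $d$, the currents satisfy
$$\sum|p-t_0/2|\ge|1-dt_0/2|\ge d\delta_0/2,$$
because $1/d$ does not lie strictly between $1/(k+1)$ and $1/k$. At the root, each term equals $t_0/2\ge\delta_0/2$. So the terms involving $\lambda$ have a non-negative sum, and
$$R(o)\ge\kappa n-(\kappa t_0-F_0)m.$$
Applying (9) to the triple $(0,0,0)$ shows that $\kappa t_0\ge F_0$. Hence $m\le n/t_0$ implies $R(o)\ge F_0n/t_0$, as required. ∎

**Problem 1.** Determine $f(\alpha)$ for the remaining $\alpha>4$. Is $f$ piecewise linear there?

## 5 Theorem 1 for small average degree

Below $10/3$, the tangents to $\varphi$ soon fail to bound the contribution of edges that carry most of the current at one end. Unless that end is a leaf, another edge at the same vertex makes up the loss.

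**Proposition 5.1.** *A rooted graph with $\ell$ leaves satisfies*
$$R(o)\ge\frac{37}{20}n-\frac45m-\frac\ell{20}.$$

*Proof.* Give the edge $e=uv$ the charge
$$E=\tfrac{37}{20}t-Q=p\big(\tfrac{37}{20}-r(u,o)\big)+q\big(\tfrac{37}{20}-r(v,o)\big).$$
By Lemma 3.1, the charges sum to $\frac{37}{20}n-R(o)$.

Put $c=31/60$. Suppose that a vertex $u$ of degree at least 2 has an edge with current $\frac23+a$ at $u$, where $a>0$. There is at most one such edge at $u$. Move the charge $ca$ from it to one other edge at $u$.

We show that after all these moves, each edge has charge at most $4/5$, except that an edge at a leaf may have up to $17/20$. This implies the proposition.

Write $z=t-\frac23$. For $z\ge0$, inequality (4) gives
$$E\le\tfrac{71}{90}+cz-z^2-9pqz.\tag{10}$$

*Edges that receive nothing.* At a leaf $u$ we have $p=1$, $q=0$ and $r(u,o)\ge1$, so $E\le17/20$. Consider any other edge. If $z\le0$, then by (3),
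$$E\le\big(\tfrac{37}{20}-A_{16/5}\big)t+B_{16/5}=\tfrac7{720}t+\tfrac{1825}{2304}<\tfrac45.$$

If $z>0$, assume that $p\ge q$, and put $a=\max\{p-\frac23,0\}$ and $z'=z-a\ge0$. The edge gives away $ca$. We have $pq\ge\frac23z'$. Indeed, if $p>\frac23$ then $q=z'$, and otherwise $pq=p(t-p)\ge\frac23(t-\frac23)$. So (10) gives
$$E-ca\le\tfrac{71}{90}+cz'-7z'^2\le\tfrac{71}{90}+\tfrac{c^2}{28}<\tfrac45.$$

*Edges that receive charge.* Suppose that $e$ receives $ca$ at $u$. Another edge at $u$ has current $\frac23+a$, so
$$r(u,o)\ge\tfrac23+a,\qquad p=\tfrac13-b\ \text{ with }\ a\le b\le\tfrac13,\qquad g\ge\tfrac13+a+b.$$
Consequently
$$p\big(\tfrac{37}{20}-r(u,o)\big)+ca\le\big(\tfrac13-a\big)\big(\tfrac{71}{60}-a\big)+ca=\tfrac{71}{180}-a+a^2<\tfrac25.$$
If $e$ receives charge at both ends, we add two such bounds and are done.

Otherwise we must show that $E+ca\le4/5$. From $r(v,o)=q+g$ we get
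$$E+ca\le\big(\tfrac13-b\big)\big(\tfrac{71}{60}-a\big)+ca+q\big(\tfrac{91}{60}-a-b-q\big).\tag{11}$$
There are three cases.

- **$b\ge1/10$.** Bound the last term of (11) by $\frac14(\frac{91}{60}-a-b)^2$. The resulting expression is convex in $a$ and in $b$ separately. On the rectangle $0\le a\le\frac13$, $\frac1{10}\le b\le\frac13$, it is therefore largest at a corner. Its four corner values are less than $0.78$, $0.67$, $0.36$ and $0.36$.

- **$b<1/10$ and $z\le b$.** Here $q=\frac13+b+z\le\frac13+2b$, and the last term of (11) increases with $q$ on this range. Substituting $q=\frac13+2b$ gives
$$E+ca\le\tfrac{71}{90}+\tfrac{11}{60}b-6b^2-\big(\tfrac23+b-c\big)a\le\tfrac{71}{90}+0.002<\tfrac45.$$

- **$b<1/10$ and $z>b$.** Here $a<z$ and $9pq\ge1-9b^2>0.91$. So (10) gives
$$E+ca\le\tfrac{71}{90}+(2c-0.91)z-z^2\le\tfrac{71}{90}+0.004<\tfrac45.\qquad∎$$

*Proof of Theorem 5.* Define
$$\sigma=\sup_{\alpha>2}\frac{1-f(\alpha)}{\alpha-2}.$$
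By (8), we have $\sigma\ge(27-7\sqrt5)/32>0.3546$. By Lemma 4.1, $\sigma$ is also the supremum of the ratio
$$\frac{n-R(o)}{2(m-n)}$$
over rooted graphs with $m>n$. Deleting a leaf preserves $m-n$ and does not decrease $n-R(o)$. We may therefore restrict to rooted graphs without leaves.

For these, Proposition 5.1 and (5) with $\alpha=10/3$ give
$$n-R(o)\le0.8(m-n)-0.05n,\qquad n-R(o)\le0.6525(m-n)+0.04n.$$
Adding four times the first inequality to five times the second yields $\sigma\le6.4625/18<0.36$.

If $2m/n\le3.1$, the first inequality bounds the ratio by $\frac25-\frac1{22}<0.3546$. So $\sigma$ is approached by rooted graphs with $2m/n>3.1$. By convexity, $(1-f(\alpha))/(\alpha-2)$ is non-increasing in $\alpha$. It therefore equals $\sigma$ throughout $(2,3.1]$.

Let $[2,\alpha_0]$ be the largest interval on which $f(\alpha)=1-\sigma(\alpha-2)$. Then $\alpha_0\ge3.1$. Theorem 1 gives
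$$f(3.4)\ge h(3.4)>0.504>1-1.4\sigma,$$
so $\alpha_0<3.4$. This proves statement 1.

For $\alpha<\alpha_0$, take nearly optimal rooted graphs for $\alpha_0$, and add leaves at the root until they form a proportion $(\alpha_0-\alpha)/(\alpha_0-2)$ of the vertices. By statement 1, this produces an optimal sequence for $\alpha$.

If $\alpha\le3$, apply Proposition 5.1 to the rooted graphs associated with any optimal sequence. Their leaves are leaves of $G_n$, and
$$\ell/n\ge1-20(0.4-\sigma)(\alpha-2)-o(1)\ge1-0.91(\alpha-2)-o(1).$$
This proves statement 2.

Finally, let $\alpha\ge\alpha_0$, and suppose that statement 3 fails. Then for some $\lambda\in(0,1)$, infinitely many of the associated rooted graphs have at least $\lambda n$ leaves. Delete $\lfloor\lambda n\rfloor$ of them, and put $\alpha'=(\alpha-2\lambda)/(1-\lambda)>\alpha$. Each deleted leaf had resistance at least 1 to the root, and the other resistances are unchanged. In the limit we obtain
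$$f(\alpha)\ge\lambda f(2)+(1-\lambda)f(\alpha'),\qquad\text{where }\alpha=2\lambda+(1-\lambda)\alpha'.$$
As $f$ is convex, it must be linear on $[2,\alpha']$. This contradicts $\alpha'>\alpha_0$. ∎

**Problem 2.** Determine $\sigma$ and $\alpha_0$. In particular, find $f(3)$, the only value at an integer that remains unknown.
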